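\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}, leftmargin=*, widest=iii}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sa}{\mathrm{sa}}
\newcommand{\co}{\mathrm{co}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Maximally unitarily mixed states via passivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Archbold, Robert and Tikuisis proved that the maximally mixed states of a unital C*-algebra lie between the norm closure and the weak* closure of the convex hull of two kinds of states: the tracial ones, and those coming from simple traceless quotients. We give a short, self-contained proof of this theorem that makes no use of von Neumann algebras. We minimize a self-adjoint element over an invariant set of states, and construct a trace from the minimizing state by an explicit formula. The averaging results quoted in the original proof are recovered, in the form needed there, as corollaries.
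\end{abstract}

\subjclass[2020]{46L30}
\keywords{States of C*-algebras, unitary mixing, passive states, traces}

\maketitle

\section{Introduction}

Subjecting a physical system to a randomly chosen unitary operation makes its state more chaotic. The resulting pre-order on states goes back to Uhlmann (see \cite{AU}), and its maximal elements are called maximally mixed. They were determined for von Neumann algebras by Alberti \cite{Alb}, and studied for general C*-algebras by Archbold, Robert and Tikuisis \cite{ART}. This paper gives an elementary proof of the main theorem of \cite{ART}.

To state it, let $A$ be a unital C*-algebra. For a state $\phi$, write $D_A(\phi)$ for the weak* closed convex hull of its unitary orbit. Then $\phi$ is \emph{maximally mixed} if $\phi\in D_A(\psi)$ for every $\psi\in D_A(\phi)$. Let $S_\infty(A)$ be the set of such states, $T(A)$ the set of tracial states, and $S_{(B)}(A)$ the set of states that factor through a simple quotient having no tracial state. The theorem \cite[Theorem 3.10]{ART} asserts that $S_\infty(A)$ contains the norm closure of the convex hull of $T(A)\cup S_{(B)}(A)$ and is contained in its weak* closure. We prove it as Theorem \ref{main}. Examples in \cite{ART} show that neither inclusion need be an equality.

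In the original proof, the first inclusion rests on a theorem of Haagerup and Zsid\'o \cite{HZ} and on a study of maximal mixedness in ideals and quotients. The second rests on a distance formula for convex hulls of unitary orbits \cite[Theorem 4.12]{ARTD}. That formula is obtained by passing to $A^{**}$ and applying a theorem of Halpern and Str\u{a}til\u{a}--Zsid\'o on properly infinite von Neumann algebras. The related averaging theorems of Ozawa \cite{Oza} and of Ng, Robert and Skoufranis \cite{NRS} also go through $A^{**}$. Ozawa combines Dixmier's approximation theorem with Halpern's theorem, while \cite{NRS} develops majorization from the comparison theory of projections. Magajna \cite{Mag} has proved an analogue of the main theorem in which unitary mixing is replaced by the larger class of maps $x\mapsto\sum a_i^*xa_i$ with $\sum a_i^*a_i=1$.

Our argument takes place in $A$ and $A^*$. It needs only standard tools, chiefly Hahn--Banach separation and continuous functional calculus. The idea is visible for matrices. Suppose that $\phi=\mathrm{Tr}(\rho\,\cdot)$ gives the least value to a self-adjoint matrix $a$ among all its unitary conjugates. Then $\rho$ commutes with $a$ and puts its largest weights where $a$ is smallest. If $a$ has a negative eigenvalue, there is thus a threshold $\lambda\geq0$ with $\rho\geq\lambda$ where $a<0$ and $\rho\leq\lambda$ where $a>0$. Hence $\phi(a)\leq\lambda\mathrm{Tr}(a)$. For a general C*-algebra, Lemma \ref{passive} replaces the ordering of the weights, and Lemma \ref{trace} constructs the trace that replaces $\lambda\mathrm{Tr}$. Together they give a criterion for a convex set of states to meet every $D_A(\phi)$ (Theorem \ref{meet}), and both inclusions follow from this criterion.

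The two lemmas draw on earlier ideas. The minimizing states are passive in the sense of Pusz and Woronowicz \cite{PW}, and Lemma \ref{passive} is a special case of the spectral passivity of De Canni\`ere \cite{DC}; we include a direct proof. Lemma \ref{trace} is modelled on the Cuntz--Pedersen method of extending a trace from a hereditary subalgebra \cite[Lemma 4.6]{CP}, although we start from a state that need not be tracial. The statement of Theorem \ref{meet} is essentially the dual form of a case of the known distance formula (see Corollary \ref{distance}). Our contribution is its proof by these means, and the derivation of both inclusions from it. No result of the papers just mentioned is assumed.

Section \ref{prelim} fixes notation and collects some routine facts. Section \ref{passivesec} contains the two lemmas and the criterion. In Section \ref{maxsec} we deduce the main theorem and then recover the averaging results used in \cite{ART}.

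\section{Preliminaries on Dixmier sets and ideals}\label{prelim}

Throughout, $A$ is a non-zero unital C*-algebra, with self-adjoint part $A_\sa$, positive cone $A_+$ and state space $S(A)$. The positive and negative parts of $a\in A_\sa$ are $a_+$ and $a_-$, so that $a=a_+-a_-$. We write $[x,y]=xy-yx$, and $\co$ stands for convex hull. By a \emph{trace} we mean a positive linear functional $\tau$ on $A$, possibly zero, that vanishes on commutators.

\subsection{Dixmier sets}
A unitary $u\in A$ acts on $A^*$ by the conjugation $\phi\mapsto\phi(u^*\cdot u)$. As in \cite{ART}, a weak* closed convex subset of $A^*$ that is invariant under all these maps is called a \emph{Dixmier set}. Thus $D_A(\phi)$ is the smallest Dixmier set containing $\phi$, and it is weak* compact. Since conjugation fixes traces,
\begin{equation}\label{translate}
D_A(\tau+\lambda\phi)=\tau+\lambda D_A(\phi)\qquad(\tau\text{ a trace},\ \lambda\geq0).
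\end{equation}
Let $A_1^*$ be the closed unit ball of $A^*$. Then
\begin{equation}\label{lipschitz}
D_A(\phi)\subseteq D_A(\phi')+\epsilon A_1^*\qquad\text{whenever }\|\phi-\phi'\|\leq\epsilon.
\end{equation}
Indeed, the right side is a sum of two weak* compact Dixmier sets, so it is a Dixmier set, and it contains $\phi$.

\subsection{Full right ideals}
Maximal ideals are always two-sided. We call a right ideal $R\subseteq A$, closed or not, \emph{full} if no maximal ideal contains it. In that case
\begin{equation}\label{full}
\sum_{i=1}^n y_i^*y_i=1\qquad\text{for some }y_1,\dots,y_n\in R.
\end{equation}
To see this, note that the two-sided ideal spanned by $AR$ is all of $A$, so $1=\sum c_ir_i$ with $c_i\in A$ and $r_i\in R$. By the Cauchy--Schwarz inequality, no state vanishes at $s=\sum r_i^*r_i$. Hence $s$ is invertible, and we can take $y_i=r_is^{-1/2}$.

\section{Passive states and traces}\label{passivesec}

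Given $a\in A_\sa$, we say that a state $\phi$ is \emph{passive for $a$} if
\[
\phi(e^{-ih}ae^{ih})\geq\phi(a)\qquad(h\in A_\sa).
\]

\begin{lemma}\label{passive}
If $\phi$ is passive for $a$, then $\phi(x^*x)\leq\phi(xx^*)$ for all $x\in a_-^{1/2}Aa_+^{1/2}$.
\end{lemma}

\begin{proof}
For $h\in A_\sa$, the function $s\mapsto\phi(e^{-ish}ae^{ish})$ has a minimum at $s=0$. Its second derivative there is therefore non-negative, that is,
\begin{equation}\label{second}
-\phi([h,[h,a]])\geq0.
\end{equation}
Put $x_t=e^{ta}xe^{-ta}$, and write $x_t=h_t+ik_t$ with $h_t,k_t\in A_\sa$. From $x_t'=[a,x_t]$ we get $h_t'=i[a,k_t]$ and $k_t'=-i[a,h_t]$. Hence
\[
\frac{d}{dt}(x_t^*x_t-x_tx_t^*)=\frac{d}{dt}\,2i[h_t,k_t]=-2[k_t,[k_t,a]]-2[h_t,[h_t,a]].
\]
By \eqref{second}, the function $F(t)=\phi(x_t^*x_t-x_tx_t^*)$ is non-decreasing. The norms of $e^{ta}a_-^{1/2}$ and $a_+^{1/2}e^{-ta}$ are at most $\sup_{s\geq0}s^{1/2}e^{-ts}$, which tends to $0$ as $t\to\infty$. So $x_t\to0$ and $F(t)\to0$. It follows that $F(0)\leq0$.
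\end{proof}

The next lemma produces a trace from any state and any full right ideal. All sums in it are finite, of arbitrary length.

\begin{lemma}\label{trace}
Let $\phi\in S(A)$ and let $R\subseteq A$ be a full right ideal. There is a trace $\tau$ on $A$ such that, for every invertible $b\in A_+$,
\begin{align}
\tau(b)&=\inf\Big\{\sum\phi(y_iby_i^*): y_i\in R,\ \sum y_i^*y_i=1\Big\}\label{inf1}\\
&=\inf\Big\{\sum\phi(z_iz_i^*): z_i\in R,\ \sum z_i^*z_i=b\Big\}.\label{inf2}
\end{align}
\end{lemma}

\begin{proof}
The two sets of numbers coincide, by the substitution $z_i=y_ib^{1/2}$, and they are non-empty by \eqref{full}. So the formulas define a function $\tau$ from the cone $P$ of invertible positive elements to $[0,\infty)$.

By \eqref{inf1}, $\tau$ is an infimum of linear functionals, so it is positively homogeneous and $\tau(b+c)\geq\tau(b)+\tau(c)$. In \eqref{inf2}, a family for $b$ together with a family for $c$ forms a family for $b+c$, so $\tau(b+c)\leq\tau(b)+\tau(c)$. Thus $\tau$ is additive. Since $P-P=A_\sa$, it extends uniquely to a linear functional on $A$. The extension is positive, because $\tau(b)+\epsilon\tau(1)=\tau(b+\epsilon1)\geq0$ for all $b\in A_+$ and $\epsilon>0$.

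Let $u$ be a unitary. Replacing $y_i$ by $y_iu$ in \eqref{inf1} shows that $\tau(ubu^*)=\tau(b)$ for $b\in P$, and hence for all $b\in A$. Therefore $\tau(ux)=\tau(xu)$ for all $x\in A$. As the unitaries span $A$, $\tau$ is a trace.
\end{proof}

We now combine the two lemmas. The main example of a set $K$ below is $D_A(\phi)$. We ask only for invariance under exponentials because these lift from quotients.

\begin{theorem}\label{meet}
Let $C\subseteq S(A)$ be a weak* closed convex set such that
\begin{enumerate}
\item $T(A)\subseteq C$, and
\item for each maximal ideal $M$ of $A$, some state in $C$ vanishes on $M$.
\end{enumerate}
Then $C$ meets every non-empty weak* closed convex set $K\subseteq S(A)$ that is invariant under conjugation by $e^{ih}$ for all $h\in A_\sa$.
\end{theorem}

\begin{proof}
Suppose that $C\cap K=\varnothing$. Separating these two compact convex sets by an element of $A_\sa$ and subtracting a scalar, we obtain $a\in A_\sa$ with
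\[
\psi(a)<0<\phi(a)\qquad(\psi\in C,\ \phi\in K).
\]
In particular, no state in $C$ vanishes at $a_-$. By (ii), $a_-$ lies in no maximal ideal, so the right ideal $R=a_-^{1/2}A$ is full. Choose $\phi\in K$ with $\phi(a)$ as small as possible. Then $\phi$ is passive for $a$. Let $\tau$ be the trace given by Lemma \ref{trace} for $\phi$ and $R$, and let $\epsilon>0$.

If $y_i\in R$ and $\sum y_i^*y_i=1$, then Lemma \ref{passive}, applied to each $y_ia_+^{1/2}$, gives
\[
\phi(a_+)=\sum\phi(a_+^{1/2}y_i^*y_ia_+^{1/2})\leq\sum\phi(y_ia_+y_i^*)\leq\sum\phi(y_i(a_++\epsilon1)y_i^*).
\]
So \eqref{inf1} yields
\[
\phi(a_+)\leq\tau(a_++\epsilon1).
\]
Now fix one family $y_1,\dots,y_n$ as in \eqref{full}. Using $a_-^{1/2},\epsilon^{1/2}y_1,\dots,\epsilon^{1/2}y_n$ in \eqref{inf2}, we get
\[
\phi(a_-)+\epsilon\sum\phi(y_iy_i^*)\geq\tau(a_-+\epsilon1).
\]
Subtracting and letting $\epsilon\to0$ gives $\phi(a)\leq\tau(a)$. Thus $\tau(a)>0$. But then $\tau\neq0$, and $\tau/\tau(1)$ is a tracial state that is positive at $a$. By (i) it belongs to $C$, which contradicts the choice of $a$.
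\end{proof}

\section{Maximally mixed states}\label{maxsec}

We begin with the two facts that make up the first inclusion. The following lemma is \cite[Theorem 3.2]{ART} for states, with essentially the same proof.

\begin{lemma}\label{closed}
The set $S_\infty(A)$ is norm closed.
\end{lemma}

\begin{proof}
Let $\phi$ be in its norm closure, let $\psi\in D_A(\phi)$, and let $\epsilon>0$. Choose $\phi'\in S_\infty(A)$ within $\epsilon$ of $\phi$. By \eqref{lipschitz}, some $\psi'\in D_A(\phi')$ is within $\epsilon$ of $\psi$. Since $\phi'$ is maximally mixed, \eqref{lipschitz} also gives $\phi'\in D_A(\psi')\subseteq D_A(\psi)+\epsilon A_1^*$. So $\phi$ is within $2\epsilon$ of the norm closed set $D_A(\psi)$. As $\epsilon$ is arbitrary, $\phi\in D_A(\psi)$.
\end{proof}

\begin{proposition}\label{hull}
Every state in $\co(T(A)\cup S_{(B)}(A))$ is maximally mixed.
\end{proposition}

\begin{proof}
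Tracial states are maximally mixed, being fixed by conjugation. By \eqref{translate}, it is then enough to treat a state $\omega\in\co(S_{(B)}(A))$. Grouping terms, write $\omega$ as a convex combination $\sum_{j=1}^n\lambda_j\omega_j$, where the state $\omega_j$ vanishes on $M_j$, and $M_1,\dots,M_n$ are distinct maximal ideals with $T(A/M_j)=\varnothing$. By the Chinese remainder theorem, the natural map
\[
A\to B:=A/M_1\oplus\dots\oplus A/M_n
\]
is onto. We identify $S(B)$ with the Dixmier set of states of $A$ that vanish on its kernel. Then $D_A(\omega)\subseteq S(B)$. The unit $p_j$ of the $j$th summand is central in $B$, so every state in $D_A(\omega)$ takes the value $\lambda_j$ at $p_j$.

Let $\psi\in D_A(\omega)$. The set $K=D_A(\psi)\subseteq D_A(\omega)$ is invariant under conjugation by $e^{ih}$ for $h\in B_\sa$, since $h$ lifts to $A_\sa$. The algebra $B$ has no tracial state, and its maximal ideals are the kernels of the $n$ coordinate maps. So Theorem \ref{meet} applies in $B$ with $C=\co\{\omega_1,\dots,\omega_n\}$, and shows that $K$ contains a convex combination $\sum\mu_j\omega_j$. Evaluating at $p_j$ gives $\mu_j=\lambda_j$. Hence $\omega\in D_A(\psi)$.
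\end{proof}

\begin{theorem}[Archbold--Robert--Tikuisis]\label{main}
For every unital C*-algebra $A$,
\[
\overline{\co(T(A)\cup S_{(B)}(A))}^{\|\cdot\|}\subseteq S_\infty(A)\subseteq\overline{\co(T(A)\cup S_{(B)}(A))}^{\mathrm{weak}^*}.
\]
In particular, the set on the right is the weak* closure of $S_\infty(A)$.
\end{theorem}

\begin{proof}
Proposition \ref{hull} and Lemma \ref{closed} give the first inclusion. Let $C$ be the set on the right. It is a Dixmier set, because $T(A)$ and $S_{(B)}(A)$ are invariant under conjugation, and it contains $T(A)$. It also satisfies condition (ii) of Theorem \ref{meet}: given a maximal ideal $M$, take a tracial state of $A/M$ if there is one, and any state of $A/M$ otherwise. So for each $\phi\in S_\infty(A)$ there exists $\psi\in C\cap D_A(\phi)$. Then $\phi\in D_A(\psi)\subseteq C$.
\end{proof}

This completes the proof of the main theorem. We close by noting that other choices of $C$ return the averaging results on which the proof in \cite{ART} depends. The first is due to Haagerup and Zsid\'o \cite{HZ}; compare \cite[Lemma 3.8 and Corollary 3.11]{ART}.

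\begin{corollary}
Let $\phi\in S(A)$.
\begin{enumerate}
\item If $A$ is simple and $T(A)=\varnothing$, then $D_A(\phi)=S(A)$.
\item If every simple quotient of $A$ has a tracial state, then $D_A(\phi)$ contains a tracial state.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{meet} to $K=D_A(\phi)$. For (i) let $C$ consist of any single state, and for (ii) let $C=T(A)$.
\end{proof}

The second is the case of \cite[Theorem 4.12]{ARTD} that is used in \cite{ART}.

\begin{corollary}\label{distance}
Let $a\in A_+$, and let $E$ be the convex hull of its unitary orbit. Let $r$ be the supremum of all the numbers $\tau(a)$, for $\tau\in T(A)$, and $\min\mathrm{sp}(a+M)$, for $M$ a maximal ideal. Then $\inf_{b\in E}\|b\|=r$.
\end{corollary}

\begin{proof}
Call the infimum $d$. Every $b\in E$ satisfies $\tau(b)=\tau(a)$ and $\min\mathrm{sp}(b+M)\geq\min\mathrm{sp}(a+M)$, so $d\geq r$. For the converse we may assume that $d>0$. Separating $E$ from the open ball of radius $d$ in $A_\sa$, we find a self-adjoint functional of norm one that is at least $d$ on $E$. Since $E\subseteq A_+$, its normalized positive part is a state $\phi$ with the same property. Thus $\psi(a)\geq d$ for all $\psi\in D_A(\phi)$. By Theorem \ref{meet}, $D_A(\phi)$ meets $C=\{\psi\in S(A):\psi(a)\leq r\}$. Hence $d\leq r$.
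\end{proof}

\end{document}
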